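\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[A direct proof of the embedding property]
{A direct proof of the generic embedding property of $J$-holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Oh and Zhu that, for a generic tame or
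compatible $J$ on a symplectic manifold of dimension $2n$, somewhere injective
closed $J$-holomorphic curves are immersed in virtual dimension less than $2n-2$
and embedded in virtual dimension less than $2n-4$. The required transversality
is obtained by matching first order Taylor polynomials at finitely many points
and cutting off. The cokernel is never analyzed, and one argument covers critical
points, double points and Fredholm regularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a symplectic manifold of dimension $2n$, without boundary
and not necessarily compact. We write $\CJ_\omega$ for the space of smooth
$\omega$-tame almost complex structures, or for that of the compatible ones;
everything below applies to both. With the topology of $C^\infty$ convergence on
compact sets it is completely metrizable. A subset is said to be of \emph{second
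category} if it contains a countable intersection of open dense sets.

Let $(\Sigma,j)$ be a closed connected Riemann surface of genus $g$ and
$u:\Sigma\to M$ a $(j,J)$-holomorphic map. A point $z\in\Sigma$ is an
\emph{injective point} of $u$ if $du(z)\ne0$ and no other point has the image
$u(z)$. A map having such a point is \emph{somewhere injective}. We call $u$
\emph{Fredholm regular} if
$$
\delbar_{(j,J)}u=\tfrac12(du+J\circ du\circ j)
$$
has surjective linearization in the variables $(j,u)$. For $\beta\in H_2(M,\Z)$
put
$$
\mu(\beta,g)=c_1(\beta)+(3-n)(g-1),
$$
so that the moduli space of genus $g$ curves in class $\beta$ has virtual
dimension $2\mu(\beta,g)$.

The following theorem underlies the counting of embedded curves in symplectic
Calabi--Yau manifolds (see \cite{IP}, \cite{DW}).

\begin{thm}[Oh--Zhu \cite{OZ}]\label{thm:CY}
Let $n\ge3$. For all $J$ in a subset of $\CJ_\omega$ of second category, every
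somewhere injective $J$-holomorphic map $u$ from a closed connected Riemann
surface with $c_1([u])\le0$ is Fredholm regular and is an embedding. When
$c_1(M,\omega)=0$, this applies to all somewhere injective maps.
\end{thm}

Its embedding assertion is a special case of the main theorem of \cite{OZ},
which has no restriction on $n$ or on the sign of $c_1$.

\begin{thm}[Oh--Zhu \cite{OZ}]\label{thm:main}
There is a subset $\CJ_\omega^{reg}\subset\CJ_\omega$ of second category with the
following property. Let $J\in\CJ_\omega^{reg}$, let $(\Sigma,j)$ be any closed
connected Riemann surface, of genus $g$, and let $u:\Sigma\to M$ be a somewhere
injective $(j,J)$-holomorphic map in any class $\beta$.
\begin{enumerate}
\item If $\mu(\beta,g)<n-1$, then $u$ is an immersion.
\item If $\mu(\beta,g)<n-2$, then $u$ is an embedding.
\end{enumerate}
\end{thm}

The purpose of this paper is to give a simpler proof of these theorems.

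The difficulty is to show that the equation $\delbar_{(j,J)}u=0$, coupled with
the condition for a critical point or a double point, has surjective
linearization when $J$ is allowed to vary. Oh and Zhu take a functional that
annihilates the image. They show by elliptic regularity and unique continuation
for the adjoint operator that it is supported at one point, and then eliminate it
by means of the structure theorem for such distributions. The scheme was extended
to higher jets in \cite{O} and \cite{Zh}. Related results are due to Barraud
\cite{B} in dimension four, to Cieliebak and Mohnke \cite[Section 6]{CM} for
tangency conditions, and to Zehmisch \cite{Ze} for general jet conditions. The
shortest treatment known to us is Wendl's \cite[Appendix A]{W2}. It also proceeds
by showing that an annihilating functional vanishes, after encoding the jet
conditions in weighted Sobolev spaces on the punctured surface.

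We show directly that the image is everything. Three observations suffice.
\begin{itemize}
\item Variations of $J$ produce every smooth $(0,1)$-form supported in the set of
injective points.
\item A smooth form that vanishes \emph{at} a point is a $W^{1,p}$-limit of forms
that vanish \emph{near} it.
\item At finitely many points, the linearized equation and the linearized
constraint can be solved together by choosing a 1-jet.
\end{itemize}
Thus the proof needs no dual space, no adjoint operator and no regularity or
unique continuation theorem for it. Nor does it need distributions, weighted
spaces, or local existence theorems for Cauchy--Riemann equations. The classical
transversality theorem for somewhere injective curves \cite{M} is not an input;
it is the case of no marked points. Finally, we vary $J$ only in finite
dimensional families, so that no Banach manifold of almost complex structures is
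introduced and the ordinary Sard theorem is enough. The facts about holomorphic
curves that we quote are listed as (A)--(D) in section \ref{subsec:setting}. They
are textbook material, and none of them is a transversality statement.

The individual devices have precedents. The first observation is well known: it
rests on the linear algebra of \cite[Lemma 3.2.2]{MS}, and it is used near an
immersed marked point in the proof of \cite[Theorem 2]{Zh}. The second is a
standard cut-off estimate. Jets at marked points are adjusted by explicit local
sections in \cite{CM} and \cite{OZ}. The equations we linearize and the dimension
count are those of \cite{OZ}, and the exhaustion by compact sets in section
\ref{subsec:generic} is Taubes' argument as presented in
\cite[Section 3.2]{MS}. Our contribution is Lemma \ref{lem:key} and its use in
place of the analysis of the cokernel.

In section \ref{sec:trans}, we set up the equations, deduce their transversality
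from Lemma \ref{lem:key} and obtain the immersion property. In section
\ref{sec:key}, we prove that lemma. In section \ref{sec:oneone}, we exclude
double points and complete the proofs of both theorems.

\section{Evaluation transversality}\label{sec:trans}

\subsection{Fredholm setting}\label{subsec:setting}

Fix a closed connected oriented surface $\Sigma$ of genus $g$, a class $\beta$,
an exponent $2<p<\infty$, and Riemannian metrics on $\Sigma$ and $M$. Along a
$(j,J)$-holomorphic map $u$, let $\Omega^0_{k,p}$ and $\Omega^{(0,1)}_{k,p}$ be
the spaces of $W^{k,p}$ sections of $u^*TM$ and of
$\Lambda^{(0,1)}T^*\Sigma\otimes_\C u^*TM$. Let $\nabla$ be the pull-back of a
$J$-linear connection on $TM$. We use the following standard facts.

\begin{enumerate}
\item[(A)] \emph{Injective points} \cite[Lemma 2.4.1, Proposition 2.5.1]{MS}.
A somewhere injective $(j,J)$-holomorphic map has finitely many critical points.
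Its set $S$ of non-injective points, which contains the critical points, can
accumulate only at critical points. In particular $S$ is closed and countable.

\item[(B)] \emph{Linear theory} \cite[Section 3.1, Appendix C]{MS}.
At a $(j,J)$-holomorphic map $u$ in class $\beta$, the linearization of
$\delbar_{(j,J)}$ has the form
\begin{equation}\label{eq:D}
D_u\xi=(\nabla\xi)^{(0,1)}+A\xi
\end{equation}
with $A$ a smooth real linear bundle map. For $k\ge1$, the operator
$D_u:\Omega^0_{k,p}\to\Omega^{(0,1)}_{k-1,p}$ is Fredholm of index
$2c_1(\beta)+2n(1-g)$. If $\xi\in W^{1,p}$ and $D_u\xi\in W^{k-1,p}$, then
$\xi\in W^{k,p}$.

\item[(C)] \emph{Regularity and compactness} \cite[Theorems B.4.1, B.4.2]{MS}.
Holomorphic maps of class $W^{1,p}$ are smooth. Suppose $j_\nu\to j$ and
$J_\nu\to J$ in $C^\infty$ on compact sets. Then any sequence of
$(j_\nu,J_\nu)$-holomorphic maps with uniformly bounded first derivatives and
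with images in a fixed compact set has a $C^\infty$-convergent subsequence.

\item[(D)] \emph{Complex structures on $\Sigma$} \cite{T},
\cite[Section 4.2]{W1}. The automorphism group of $(\Sigma,j)$ is a Lie group of
dimension $a=6,2,0$ for $g=0$, $g=1$, $g\ge2$ respectively. There is a smooth
family $\{j_\tau\}_{\tau\in T}$ of complex structures on $\Sigma$ that contains
every closed Riemann surface of genus $g$ up to isomorphism, where $T$ is a
manifold of dimension $6g-6+a$ (a countable disjoint union of Teichm\"uller
slices).
\end{enumerate}

For $m=0,1,2$ and $k\ge3$, let $\CF_m$ be the Banach manifold of tuples
$x=(\tau,u,z_1,\dots,z_m)$, where $\tau\in T$, the map $u\in W^{k,p}(\Sigma,M)$
represents $\beta$, and the $z_i$ are distinct points of $\Sigma$. Write
$j=j_\tau$ and $\del_{(j,J)}u=du-\delbar_{(j,J)}u$. We consider three systems of
equations on $\CF_0$, $\CF_1$, $\CF_2$ respectively:
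$$
\begin{array}{lll}
(E_0)\quad & \delbar_{(j,J)}u=0; & \\[2pt]
(E_1) & \delbar_{(j,J)}u=0,\quad & \del_{(j,J)}u(z_1)=0;\\[2pt]
(E_2) & \delbar_{(j,J)}u=0, & u(z_1)=u(z_2).
\end{array}
$$
The solutions of $(E_1)$ are the holomorphic maps with $du(z_1)=0$. In local
charts and trivializations, each system is the vanishing of a $C^{k-2}$ map
between Banach spaces. Indeed $\delbar$ is smooth, and
$(u,z)\mapsto(u(z),du(z))$ is $C^{k-2}$ because $W^{k,p}\subset C^{k-1}$. The same
holds when $J$ varies in a smooth finite dimensional family.

At a solution $x$ of $(E_m)$, the linearization with $J$ fixed is an operator
$$
L_{J,x}:T_x\CF_m\to\Omega^{(0,1)}_{k-1,p}\oplus H,
$$
where $H$ is $0$, $\Hom_\C(T_{z_1}\Sigma,T_{u(z_1)}M)$ or $T_{u(z_1)}M$ for
$m=0,1,2$. We call $x$ \emph{regular} if $L_{J,x}$ is onto. For $m=0$ this is
Fredholm regularity. The operator $L_{J,x}$ arises from $D_u$ by adding
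$\dim T+2m$ dimensions to the domain and $\dim H$ to the target. By (B) and (D)
it is Fredholm of index
\begin{equation}\label{eq:index}
\iota_0=2\mu(\beta,g)+a,\qquad
\iota_m=2\big(\mu(\beta,g)+m-n\big)+a\quad(m=1,2).
\end{equation}
In the definition of $\CF_m$ we fix $k\geq 3$ with
$k-2>\max\{\iota_0,\iota_1,\iota_2\}$.

We next vary $J$. Let $E_J\to M$ be the bundle of endomorphisms of $TM$ that
anticommute with $J$ and, in the compatible case, are symmetric for
$\omega(\cdot,J\cdot)$. Let $\CB_J$ be the vector space of its compactly supported
smooth sections. For $C^0$-small $B\in\CB_J$ the structure
$$
J_B=J\exp(-JB)
$$
lies in $\CJ_\omega$, and $\frac{d}{dt}\big|_{t=0}J_{tB}=B$. At a solution, the
linearization of $(E_m)$ in the variables $(J,u)$ is
\begin{equation}\label{eq:Lambda}
\Lambda(B,\xi)=\big(D_u\xi+\tfrac12B\circ du\circ j,\ \ell(\xi)\big),
\end{equation}
where
$$
\ell(\xi)=\begin{cases}
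0&\text{for }m=0,\\
(\nabla\xi)^{(1,0)}(z_1)&\text{for }m=1,\\
\xi(z_1)-\xi(z_2)&\text{for }m=2.
\end{cases}
$$
To check the case $m=1$, note that in coordinates the variation of
$\del_{(j,J)}u$ is
$$
\tfrac12(d\xi-J\circ d\xi\circ j)-\tfrac12(B+\del_\xi J)\circ du\circ j .
$$
Since $du(z_1)=0$, the second term vanishes at $z_1$, and $d\xi=\nabla\xi$ there.

\subsection{Surjectivity of the linearization}

\begin{prop}\label{prop:onto}
At each solution of $(E_m)$ with $u$ somewhere injective, the map
$$
\Lambda:\CB_J\oplus\Omega^0_{r,p}\to\Omega^{(0,1)}_{r-1,p}\oplus H
$$
is onto for every integer $r\ge2$.
\end{prop}

We need two lemmas. The first is pointwise linear algebra.

\begin{lem}\label{lem:jet}
Let $Q$ be a finite subset of an open set $U\subset\Sigma$. There is a smooth
section $\xi$ of $u^*TM$, supported in $U$, for which
$$
\xi(q),\qquad(\nabla\xi)^{(1,0)}(q),\qquad D_u\xi(q)\qquad(q\in Q)
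$$
take arbitrarily prescribed values.
\end{lem}

\begin{proof}
By \eqref{eq:D}, to prescribe these is to prescribe $\xi(q)$ and $\nabla\xi(q)$.
In a trivialization near each $q$, multiply the corresponding affine function by
a bump function.
\end{proof}

The second is the key step. It is proved in section \ref{sec:key}.

\begin{lem}\label{lem:key}
Let $u$ be a somewhere injective $(j,J)$-holomorphic map and $P\subset\Sigma$ a
finite set containing its critical points. Every smooth $u^*TM$-valued
$(0,1)$-form that vanishes at the points of $P$ is a $W^{1,p}$-limit of forms
\begin{equation}\label{eq:forms}
D_u\xi+\tfrac12B\circ du\circ j,\qquad
B\in\CB_J,\quad\xi\text{ smooth and zero near }P.
\end{equation}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:onto}]
First let $r=2$. Since $W^{2,p}\subset C^1$, the map $\ell$ is bounded, and so
$\xi\mapsto\Lambda(0,\xi)$ is Fredholm. The image of $\Lambda$ thus contains a
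closed subspace of finite codimension, and is therefore closed. It suffices to
show that it contains every $(\gamma,h)$ with $\gamma$ smooth.

Let $P$ consist of the critical points of $u$ and the marked points. Lemma
\ref{lem:jet} gives a smooth $\xi_0$ with $\ell(\xi_0)=h$ and $D_u\xi_0=\gamma$ on
$P$. Then
$$
(\gamma,h)=\Lambda(0,\xi_0)+(\gamma-D_u\xi_0,\,0).
$$
A section that is zero near $P$ is annihilated by $\ell$. Hence, by Lemma
\ref{lem:key}, the last term is a limit of elements of the image, and so belongs
to it.

For $r>2$ and $\gamma\in W^{r-1,p}$, solve $\Lambda(B,\xi)=(\gamma,h)$ with
$\xi\in W^{2,p}$. Since $B$ and $u$ are smooth, $D_u\xi\in W^{r-1,p}$, and
$\xi\in W^{r,p}$ by (B).
\end{proof}

\subsection{The immersion property for generic $J$}\label{subsec:generic}

\begin{prop}\label{prop:generic}
There is a subset $\CJ_\omega^{reg}\subset\CJ_\omega$ of second category such that
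for $J\in\CJ_\omega^{reg}$ and all $g$, $\beta$, $m$, every solution of $(E_m)$
with $u$ somewhere injective is regular.
\end{prop}

\begin{proof}
There are countably many triples $(g,\beta,m)$, so we may fix one. Choose
exhaustions $\{T_N\}$ of $T$ and $\{M_N\}$ of $M$ by compact sets, each contained
in the interior of the next. Let $K_N(J)$ be the set of solutions of $(E_m)$ such
that
\begin{itemize}
\item $\tau\in T_N$, $u(\Sigma)\subset M_N$ and $\|du\|_{C^0}\le N$;
\item for some $w\in\Sigma$ we have $\dist(u(w),u(z))\ge\dist(w,z)/N$ for all
$z\in\Sigma$;
\item $\dist(z_1,z_2)\ge1/N$, if $m=2$.
\end{itemize}
A point $w$ satisfies the second condition for some $N$ exactly when it is an
injective point. So $\bigcup_NK_N(J)$ is the set of somewhere injective
solutions. All three conditions pass to limits, and (C) gives the following.
\begin{itemize}
\item[$(*)$] If $J_\nu\to J$ and $x_\nu\in K_N(J_\nu)$, then a subsequence of
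$x_\nu$ converges in $C^\infty$ to a point of $K_N(J)$.
\end{itemize}
Let $\CU_N$ be the set of $J$ for which every point of $K_N(J)$ is regular. It is
enough to prove that $\CU_N$ is open and dense.

\emph{Openness.} Let $J_\nu\to J$ and let $x_\nu\in K_N(J_\nu)$ be non-regular. By
$(*)$ we may assume $x_\nu\to x\in K_N(J)$. Identify the bundles along $x_\nu$
with those along $x$ by isomorphisms converging smoothly to the identity. Then
$L_{J_\nu,x_\nu}\to L_{J,x}$ in norm: the coefficients converge in $C^\infty$, and
evaluation of $\xi$ and $\nabla\xi$ at $z$ depends norm-continuously on $z$
because $W^{k,p}\subset C^2$. Surjectivity is an open condition, so $x$ is not
regular. Hence the complement of $\CU_N$ is closed.

\emph{Density.} Fix $J$, and let $x\in K_N(J)$. The cokernel of $L_{J,x}$ is finite
dimensional, so by Proposition \ref{prop:onto} it is spanned by finitely many
vectors $\Lambda(B,0)$. The same $B$'s work at all solutions near $x$. Since
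$K_N(J)$ is compact by $(*)$, a single finite dimensional subspace
$V\subset\CB_J$ works at all points of $K_N(J)$.

Regard $(E_m)$, with $J_B$ in place of $J$, as a system for $(B,x)$, where $B$
ranges over a small ball about $0$ in $V$. Let $Z$ be the set of solutions at which
its linearization in $(B,x)$ is onto. Then $Z$ is open in the set of all solutions
and contains $\{0\}\times K_N(J)$. By $(*)$,
\begin{equation}\label{eq:inZ}
\{B\}\times K_N(J_B)\subset Z\qquad\text{for all sufficiently small }B\in V.
\end{equation}
By the implicit function theorem, $Z$ is a second countable $C^{k-2}$ manifold of
dimension $\dim V+\iota_m$. Since $k-2>\max\{0,\iota_m\}$, Sard's theorem provides
arbitrarily small regular values $B$ of the projection $Z\to V$. For such a $B$
and any $(B,x)\in Z$, the full linearization is onto and its kernel projects onto
$V$. Hence its restriction $L_{J_B,x}$ to $T_x\CF_m$ is onto. By \eqref{eq:inZ} we
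obtain $J_B\in\CU_N$ arbitrarily close to $J$.
\end{proof}

\begin{cor}\label{cor:count}
Let $J\in\CJ_\omega^{reg}$ and $m\in\{1,2\}$. If $(E_m)$ has a solution with $u$
somewhere injective, then $\mu(\beta,g)\ge n-m$.
\end{cor}

\begin{proof}
Such a solution $x$ is regular, so the solutions near $x$ form a manifold of
dimension $\iota_m$. The automorphism group of $(\Sigma,j_\tau)$ maps continuously
to the set of solutions by
$$
\phi\mapsto\big(\tau,\,u\circ\phi^{-1},\,\phi(z_1),\dots,\phi(z_m)\big).
$$
This map is one-one, since an automorphism preserving $u$ fixes all injective
points, and these are dense by (A). By invariance of domain $\iota_m\ge a$. Now
apply \eqref{eq:index}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
By (D) we may reparametrize $u$ so that $j=j_\tau$ for some $\tau\in T$. If
$du(z_1)=0$, then $(\tau,u,z_1)$ solves $(E_1)$, and Corollary \ref{cor:count}
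gives $\mu(\beta,g)\ge n-1$.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

Let $S$ be the set of non-injective points of $u$. In this section, a form means
a smooth $u^*TM$-valued $(0,1)$-form on $\Sigma$. We begin with the first two
observations of the introduction.

\begin{lem}\label{lem:B}
Every form $\gamma$ with $\supp\gamma\cap S=\emptyset$ equals
$\frac12B\circ du\circ j$ for some $B\in\CB_J$.
\end{lem}

\begin{proof}
For $0\ne v\in T_yM$, the map $B\mapsto Bv$ sends $(E_J)_y$ onto $T_yM$. Indeed,
choose a unitary basis whose first vector is $v/|v|$, using the metric
$\omega(\cdot,J\cdot)$ in the compatible case and any Hermitian metric otherwise.
Then $(E_J)_y$ contains $\zeta\mapsto C\bar\zeta$ for every complex symmetric
matrix $C$, and the first column of $C$ is arbitrary.

An antilinear map on $T_z\Sigma$ is determined by its value on one nonzero vector.
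Therefore the bundle map
$$
u^*E_J\to\Lambda^{(0,1)}T^*\Sigma\otimes_\C u^*TM,\qquad
b\mapsto\tfrac12\,b\circ du\circ j
$$
is onto over $\Sigma\setminus S$, and has a smooth right inverse there. Applying
the right inverse to $\gamma$ gives a section $b$ of $u^*E_J$, compactly supported
in $\Sigma\setminus S$, with $\gamma=\frac12b\circ du\circ j$.

The set $u(S)$ is compact and $u^{-1}(u(S))=S$. Thus
$u:\Sigma\setminus S\to M\setminus u(S)$ is a proper one-one immersion, and hence
an embedding. So $b$ is a compactly supported section of $E_J$ along a
submanifold, and it extends to some $B\in\CB_J$.
\end{proof}

\begin{lem}\label{lem:cutoff}
A form $\gamma$ that vanishes on a finite set $Q$ is a $W^{1,p}$-limit of forms
whose supports lie in $\supp\gamma\setminus Q$.
\end{lem}

\begin{proof}
Let $\chi_\e:\Sigma\to[0,1]$ be smooth, equal to $1$ near $Q$, supported in the
$\e$-discs about $Q$, and such that $|d\chi_\e|=O(1/\e)$. On these discs
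$|\gamma|=O(\e)$. Hence $\chi_\e\gamma$ is bounded in $C^1$ uniformly in $\e$, and
its support has area $O(\e^2)$. It follows that
$\|\chi_\e\gamma\|_{1,p}=O(\e^{2/p})$, so $(1-\chi_\e)\gamma\to\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $R$ be the $W^{1,p}$-closure of the vector space of forms \eqref{eq:forms},
and let $\gamma$ vanish on $P$. We must show $\gamma\in R$. By Lemma
\ref{lem:cutoff} we may assume that $\supp\gamma\cap P=\emptyset$.

The compact set $\supp\gamma$ then contains no critical point. By (A), the set
$$
Q=S\cap\supp\gamma
$$
is finite and consists of isolated points of $S$. Consequently
$$
U=\Sigma\setminus\big(P\cup(S\setminus Q)\big)
$$
is an open set containing $\supp\gamma$. By Lemma \ref{lem:jet} there is a smooth
$\xi$ supported in $U$ with $D_u\xi=\gamma$ on $Q$. This $\xi$ is zero near $P$,
so $D_u\xi\in R$.

The form $\gamma-D_u\xi$ is supported in $U$ and vanishes on $Q$. By Lemma
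\ref{lem:cutoff} it is a limit of forms supported in
$U\setminus Q\subset\Sigma\setminus S$, and these lie in $R$ by Lemma
\ref{lem:B}. Hence $\gamma-D_u\xi\in R$, and so $\gamma\in R$.
\end{proof}

\begin{rem}
The argument perturbs $J$ along the whole curve, as Theorems \ref{thm:CY} and
\ref{thm:main} permit. This is why nothing has to be propagated across $\Sigma$ by
unique continuation. It does not address the different problem in which $J$ may be
changed only on a prescribed open subset of $M$.
\end{rem}

\section{The one-one property for generic $J$}\label{sec:oneone}

The systems $(E_2)$ and $(E_0)$ were treated together with $(E_1)$, so only the
conclusions remain to be drawn. As before we reparametrize so that $j=j_\tau$.

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Suppose $\mu(\beta,g)<n-2$. By part (1), $u$ is an immersion. If $u(z_1)=u(z_2)$
with $z_1\ne z_2$, then $(\tau,u,z_1,z_2)$ solves $(E_2)$, and Corollary
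\ref{cor:count} gives $\mu(\beta,g)\ge n-2$, a contradiction. So $u$ is a one-one
immersion of a compact surface, and hence an embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CY}]
Let $J\in\CJ_\omega^{reg}$. Fredholm regularity is the case $m=0$ of Proposition
\ref{prop:generic}. If $n\ge3$ and $c_1(\beta)\le0$, then for every $g\ge0$
$$
\mu(\beta,g)\le(n-3)(1-g)\le n-3<n-2,
$$
and $u$ is an embedding by Theorem \ref{thm:main} (2).
\end{proof}

\end{document}
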